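\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Solvability of Quadratic Backward Stochastic Differential Equations by a Monotone Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tevzadze's existence and uniqueness theorem for scalar quadratic Backward Stochastic Differential Equations driven by continuous martingales. The solution is the uniform limit of an explicit increasing sequence. One inequality, a consequence of It\^o's formula, yields both the construction and the comparison theorem.

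\bigskip
\noindent{\bf Key words and phrases}: Backward Stochastic Differential Equation, quadratic growth, subsolution, monotone iteration.

\noindent{\bf Mathematics Subject Classification (2020)}: 60H10, 60H30, 60G44.
\end{abstract}

\section{Introduction}

This paper contains an elementary proof that a scalar Backward Stochastic Differential Equation (BSDE) with quadratic growth and bounded terminal value, in a continuous filtration, has exactly one bounded solution. The Lipschitz theory in the Brownian setting is due to Pardoux and Peng \cite{PP}. Kobylanski \cite{Kob} and Lepeltier and San Mart\'{\i}n \cite{LS} passed from Lipschitz to quadratic generators by monotone approximation and a stability theorem, a method carried over to continuous martingales by Morlais \cite{Mor} and by Barrieu and El Karoui \cite{BE}. Tevzadze \cite{T} found a different route, which allows a term $g_t\,d\la N\ra_t$ with an arbitrary bounded process $g$. He solves the equation for small data by contraction, splits the terminal value into small pieces, and changes the measure at each piece. This requires bounds on the second derivatives of the generator. Yang \cite{Y} dispensed with such bounds, for a bounded clock, by combining splitting with monotone stability. In the Brownian case Briand and Elie \cite{BrE} gave a short proof based on the Lipschitz theory, Malliavin calculus and the properties of exponentials of BMO-martingales.

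We prove Theorem 1 of \cite{T} without solving any auxiliary BSDE. We use no fixed point theorem, change of measure, weak compactness or Malliavin calculus, and no theorem about BMO-martingales. The idea is as follows. Let $Y$ be a subsolution, and let $m\ge0$ be the amount by which one Picard step would raise it. Instead of the full step we take
$$
Y\longmapsto Y+w\,(m/C)^p ,
$$
where $p$ and $C$ are large constants and $w$ is an explicit positive weight. The result is again a subsolution. The iterates increase and stay bounded, so their residuals $m$ have to become small. The inequality that justifies the step also bounds the distance between iterates by the residual, and it gives uniqueness as well.

Several ingredients are borrowed. Iteration between a subsolution and a supersolution is classical for PDEs \cite{Sat}, and extremal supersolutions of BSDEs are studied in \cite{DHK}. Lemma 2 is the usual exponential estimate, see \cite{HIM}, \cite{MS}, \cite{T}. Kobylanski \cite{Kob}, following Barles and Murat \cite{BM}, proved uniqueness by taking a high power of the positive part of a difference after a change of variable; this is the closest precedent for Lemmas 3 and 4. Iterated exponentials serve as test functions in \cite{BF}. The passage from uniform convergence to convergence of martingale parts is as in \cite{BCE}. What appears to be new is the step displayed above, which turns a uniqueness computation into an existence proof.

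Section 2 fixes the notation and states the theorem. In Section 3 we prove the basic inequality and construct the solution. Section 4 deals with comparison and uniqueness.

\section{Definitions, assumptions and the main result}

Let $(\Omega,\cF,(\cF_t)_{t\ge0},P)$ satisfy the usual conditions, and suppose that every local martingale is continuous. The horizon $T$ is a finite stopping time, and all processes are stopped at $T$. We write $X_{t,T}=X_T-X_t$ and $E_t=E(\,\cdot\,|\cF_t)$. The equation is
\begin{equation}\label{bsde}
dY_t=-f(t,Y_t,\sigma_t^*Z_t)\,dK_t-g_t\,d\la N\ra_t+Z_t^*dM_t+dN_t,\qquad Y_T=\xi .
\end{equation}
Its data are the following:
\begin{itemize}
\item $M$ is a continuous $\mathbb R^n$-valued martingale with $d\la M\ra=\sigma\sigma^*dK$, where $K$ is continuous, adapted and increasing, and the matrix $\sigma$ is predictable and nondegenerate;
\item $g$ and $f(\cdot,y,z)$, for $(y,z)\in\mathbb R\times\mathbb R^n$, are real predictable processes;
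\item $\xi$ is a real $\cF_T$-measurable random variable.
\end{itemize}
In a solution $(Y,Z,N)$, the process $Y$ is continuous and adapted, $Z$ is predictable and $M$-integrable, and $N$ is a local martingale orthogonal to $M$ with $N_0=0$. We identify processes $Z$ that agree $dK\times dP$-a.e. The space $S^\infty$ consists of bounded continuous adapted processes, with the supremum norm $\|\cdot\|_\infty$. We write $Z\in H^2$, respectively $N\in{\rm BMO}$, if $E_\tau\int_\tau^T|\sigma^*Z|^2dK$, respectively $E_\tau\la N\ra_{\tau,T}$, is bounded by one constant for all stopping times $\tau\le T$.

We assume that there are a constant $\theta\ge0$ and a predictable process $r\ge0$ such that
\begin{itemize}
\item[A1)] $|g|\le\theta^2$, and $R_t=\int_0^t(|f(s,0,0)|+r_s+r_s^2)\,dK_s$ is bounded by a constant $\rho$;
\item[A2)] for all $t,y,y',z,z'$,
$$
|f(t,y+y',z+z')-f(t,y,z)|\le r_t|y'|+(r_t+\theta|z|+\theta|z'|)\,|z'| .
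$$
\end{itemize}

\begin{remark}
The hypotheses of \cite[Theorem 1]{T} are the boundedness of $\int_0^Tr\,dK$ and $\int_0^Tr^2dK$, together with B1) $\int_0^T|f(s,0,0)|dK_s+|g|\le\theta^2$, B2) $|f_y|\le r$ and $|f_z|\le r+\theta|z|$, and B3), which bounds the second derivatives of $f$. They imply A1) at once, and A2) follows from B2) by the mean value theorem. Condition B3) will not be needed.
\end{remark}

Besides It\^o's formula and basic martingale theory we use the Kunita--Watanabe decomposition \cite[Theorem III.4.11]{JS}. It says that every local martingale $L$ with $L_0=0$ is uniquely of the form $Z\cdot M+N$, with $Z$ and $N$ as above, and that $d\la L\ra=|\sigma^*Z|^2dK+d\la N\ra$. For such an $L$ and a continuous adapted $Y$ put
$$
F_t(Y,L)=\int_0^tf(s,Y_s,\sigma_s^*Z_s)\,dK_s+\int_0^tg_s\,d\la N\ra_s .
$$
The canonical decomposition of a continuous semimartingale is written $Y=Y_0+L^Y+V^Y$, with $L^Y$ the local martingale part. We set
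$$
F(Y)=F(Y,L^Y),\qquad D(Y)=V^Y+F(Y),
$$
so that
\begin{equation}\label{dyn}
Y_t=Y_T+F_{t,T}(Y)-L^Y_{t,T}-D_{t,T}(Y).
\end{equation}
Thus \eqref{bsde} means that $D(Y)=0$ and $Y_T=\xi$. A bounded continuous semimartingale $Y$ is a \emph{subsolution} if $dD(Y)\ge0$ and $Y_T\le\xi$. It is a \emph{supersolution} if both inequalities are reversed.

Inequalities between differentials are pathwise inequalities between measures on $[0,T]$. For increasing processes $I,J$ with densities $I',J'$ relative to a measure $\mu$, the symbol $\sqrt{dI\,dJ}$ stands for $\sqrt{I'J'}\,d\mu$. In this notation the Kunita--Watanabe inequality is $|d\la L,L'\ra|\le\sqrt{d\la L\ra\,d\la L'\ra}$.

Our aim is the following result.

\begin{theorem}
Let $\xi\in L^\infty$ and let A1), A2) hold. Then \eqref{bsde} has a unique solution $(Y,Z,N)$ with $Y\in S^\infty$, $Z\in H^2$ and $N\in{\rm BMO}$.
\end{theorem}

\section{Existence of a solution}

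Fix a number $b\ge(1+\|\xi\|_\infty)e^{\rho}$ and put
$$
\kappa=3+b+2\theta+4\theta^2,\qquad \Psi=e^{12\kappa b+18\kappa^2\rho},\qquad C=2b+\kappa\Psi .
$$
We begin by rewriting the assumptions in terms of $F$.

\begin{lemma}
Let $Y,X$ be continuous adapted processes with $|Y|\le b$, let $L,L'$ be local martingales starting at $0$, and let $\Gamma=R+\la L\ra$. Then
\begin{align}
|dF(Y+X,L+L')-dF(Y,L)|&\le|X|\,dR+\kappa\big(\sqrt{d\Gamma\,d\la L'\ra}+d\la L'\ra\big),\label{lip}\\
|dF(Y,L)|&\le\kappa\,d\Gamma.\label{growth}
\end{align}
\end{lemma}

\begin{proof}
Write $L=Z\cdot M+N$, $L'=Z'\cdot M+N'$, $z=\sigma^*Z$ and $z'=\sigma^*Z'$. The left side of \eqref{lip} is at most
$$
r|X|\,dK+(r+\theta|z|+\theta|z'|)|z'|\,dK+\theta^2\big(2|d\la N,N'\ra|+d\la N'\ra\big).
$$
Each of $r^2dK$, $|z|^2dK$, $d\la N\ra$ is at most $d\Gamma$, and each of $|z'|^2dK$, $d\la N'\ra$ is at most $d\la L'\ra$. This gives \eqref{lip}, even with $\kappa_0=1+\theta+2\theta^2$ in place of $\kappa$. Comparing $(Y,L)$ with $(0,0)$ in the same way, we get $|dF(Y,L)|\le(1+b)\,dR+2\kappa_0\,d\Gamma\le\kappa\,d\Gamma$.
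\end{proof}

In Lemmas 2--5, $Y$ is a subsolution with $|Y|\le b$. We associate with it
$$
\Gamma=R+\la Y\ra,\qquad \psi=e^{6\kappa(Y+b)+18\kappa^2R},
$$
and note that $1\le\psi\le\Psi$. For a continuous semimartingale $X$ put
$$
\Delta(X)=|X|\,dR+\kappa\big(\sqrt{d\Gamma\,d\la X\ra}+d\la X\ra\big).
$$
By \eqref{lip},
\begin{equation}\label{delta}
|dF(Y\pm X)-dF(Y)|\le\Delta(X).
\end{equation}

\begin{lemma}
We have $dV^\psi\ge12\kappa^2\psi\,d\Gamma$. For every stopping time $\tau\le T$,
\begin{equation}\label{energy}
E_\tau\Gamma_{\tau,T}\le\Psi,\qquad E_\tau\int_\tau^T|dF(Y)|\le\kappa\Psi,\qquad E_\tau D_{\tau,T}(Y)\le C .
\end{equation}
\end{lemma}

\begin{proof}
It\^o's formula gives $d\psi=\psi\,(6\kappa\,dY+18\kappa^2d\Gamma)$, and $dV^Y\ge-dF(Y)\ge-\kappa\,d\Gamma$. This proves the first claim. In particular $\psi-\Gamma$ is a local submartingale. Since $0\le\psi\le\Psi$, localization and monotone convergence give the first bound in \eqref{energy}. The second follows from \eqref{growth}. The first bound also shows that $L^Y$ is a square integrable martingale, so the third follows from \eqref{dyn}.
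\end{proof}

The next lemma is the heart of the proof. Define the constants and the weight
$$
p=18(1+4\kappa b)\Psi,\qquad \eps=p^{-1}(2b)^{1-p}e^{-\Psi-(p+1)\rho},\qquad w=\eps\,e^{\psi+(p+1)R}.
$$

\begin{lemma}
Let $X$ be a continuous semimartingale with $|X|\le2b$. Put $U=w(X^+)^p$ and $\lambda=pw(X^+)^{p-1}$. Then $0\le\lambda\le1$, $\ \eps(X^+)^p\le U\le X^+$, and
\begin{equation}\label{key}
dV^U\ge\lambda\big(dV^X+\Delta(X)\big)+\Delta(U).
\end{equation}
\end{lemma}

\begin{proof}
The bounds on $\lambda$ and $U$ follow from the choice of $\eps$ and the identity $pU=\lambda X^+$. They also give $\kappa U\le2\kappa b/p\le1/36$.

Since $p>2$, It\^o's formula applies to $U$ as a function of $(\psi,R,X)$. All its integrands vanish on $\{X\le0\}$, and so do both sides of \eqref{key}. We therefore work on $\{X>0\}$. There we put $\mu=\Gamma+\la X\ra$ and define $\gamma,x,u\ge0$ by
$$
d\Gamma=\gamma^2d\mu,\qquad d\la X\ra=X^2x^2d\mu,\qquad d\la U\ra=U^2u^2d\mu .
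$$
It\^o's formula then reads
$$
dU=\lambda\,dX+U\Big(d\psi+(p+1)\,dR+\frac{u^2-px^2}{2}\,d\mu\Big).
$$
Its martingale part is $dL^U=\lambda\,dL^X+6\kappa\psi U\,dL^Y$. As $\lambda X=pU$, the Kunita--Watanabe inequality gives
\begin{equation}\label{tri}
px\le u+6\kappa\psi\gamma .
\end{equation}
On the other hand, by the definition of $\Delta$,
$$
\lambda\Delta(X)+\Delta(U)=U\Big((p+1)\,dR+\kappa\big(\gamma px+Xpx^2+\gamma u+Uu^2\big)d\mu\Big).
$$
Since $dV^\psi\ge12\kappa^2\psi\gamma^2d\mu$ by Lemma 2, it remains to check that
\begin{equation}\label{alg}
\kappa\gamma(px+u)+\big(\tfrac12+\kappa X\big)px^2+\kappa Uu^2\le\tfrac12u^2+12\kappa^2\psi\gamma^2 .
\end{equation}
Using \eqref{tri}, $1\le\psi\le\Psi$ and the value of $p$, we bound the three terms:
\begin{align*}
\kappa\gamma(px+u)&\le2\kappa\gamma u+6\kappa^2\psi\gamma^2\le\tfrac14u^2+10\kappa^2\psi\gamma^2,\\
\big(\tfrac12+\kappa X\big)px^2&\le\frac{1+4\kappa b}{p}\,\big(u^2+36\kappa^2\psi^2\gamma^2\big)\le\tfrac1{18}u^2+2\kappa^2\psi\gamma^2,\\
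\kappa Uu^2&\le\tfrac1{36}u^2 .
\end{align*}
Their sum gives \eqref{alg}.
\end{proof}

We use \eqref{key} twice. Keeping $\Delta(X)$ and dropping $\Delta(U)$, we compare $Y$ with another process. Keeping $\Delta(U)$ and dropping $\Delta(X)$, we raise $Y$.

\begin{lemma}
Let $\tilde Y$ be a continuous semimartingale with $|\tilde Y|\le b$. Suppose that $dD(\tilde Y)\le dI$, where $I$ is continuous, adapted, increasing and integrable. Then
$$
\eps\big((Y_t-\tilde Y_t)^+\big)^p\le E_t\big((Y_T-\tilde Y_T)^++I_{t,T}\big).
$$
In particular, $Y\le\tilde Y$ if $\tilde Y$ is a supersolution.
\end{lemma}

\begin{proof}
Take $X=Y-\tilde Y$. By \eqref{delta},
$$
dV^X=dD(Y)-dD(\tilde Y)+dF(Y-X)-dF(Y)\ge-dI-\Delta(X).
$$
Hence \eqref{key} gives $dV^U\ge-\lambda\,dI\ge-dI$. So $U+I$ is a local submartingale dominated by an integrable variable, and $U_t\le E_t(U_T+I_{t,T})$. Now use $\eps(X^+)^p\le U\le X^+$. For a supersolution take $I=0$.
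\end{proof}

Define the \emph{residual} of $Y$ as the continuous process
\begin{equation}\label{res}
m_t=E_t\big(\xi+F_{t,T}(Y)\big)-Y_t=E_t\big(\xi-Y_T+D_{t,T}(Y)\big).
\end{equation}
The two expressions agree by \eqref{dyn}. The first one and \eqref{energy} show that $m\le C$. The second shows that $m\ge0$ and that $m+D(Y)$ is a martingale.

\begin{lemma}
The process $Y+w(m/C)^p$ is a subsolution.
\end{lemma}

\begin{proof}
Take $X=m/C$. Then $0\le X\le1$ and $dV^X=-C^{-1}dD(Y)\ge-dD(Y)$. By \eqref{delta} and \eqref{key},
$$
dD(Y+U)\ge dD(Y)+dV^U-\Delta(U)\ge(1-\lambda)\,dD(Y)\ge0 .
$$
Moreover $0\le U\le m$, so $Y+U$ is bounded and $Y_T+U_T\le Y_T+m_T=\xi$.
\end{proof}

\begin{proposition}
Under the assumptions of Theorem 1, equation \eqref{bsde} has a solution with $Y\in S^\infty$, $Z\in H^2$ and $N\in{\rm BMO}$.
\end{proposition}

\begin{proof}
Let $\beta_t=(1+\|\xi\|_\infty)e^{\rho-R_t}-1$. Then $\|\xi\|_\infty\le\beta\le b-1$ and $|dF(\pm\beta)|\le(1+\beta)\,dR=-d\beta$. Thus $-\beta$ is a subsolution and $\beta$ is a supersolution. Define
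$$
Y^0=-\beta,\qquad Y^{k+1}=Y^k+w^k(m^k/C)^p,
$$
where $w^k$ and $m^k$ are the weight and the residual of $Y^k$. Suppose that $Y^k$ is a subsolution with $|Y^k|\le\beta$. Then $Y^{k+1}$ is a subsolution by Lemma 5, and $Y^k\le Y^{k+1}\le Y^k+1\le b$. Lemma 4 gives $Y^{k+1}\le\beta$. So the sequence is well defined and increasing, and it stays between $-\beta$ and $\beta$.

We show that it converges uniformly. Since $w^j\ge\eps$, we have $\eps\sum_j(m^j/C)^p\le2b$ at every $(\omega,t)$. Hence
$$
\min_{j<k}m^j\le C\,\big(2b/(\eps k)\big)^{1/p}.
$$
Let $j<k\le l$. Apply Lemma 4 to $Y^l$ and $Y^j$ with $I=D(Y^j)$. As $Y^l_T\le\xi$, formula \eqref{res} gives
$$
\eps(Y^l-Y^k)^p\le\eps(Y^l-Y^j)^p\le m^j .
$$
By continuity this holds almost surely for all $t$ at once. Taking the minimum over $j<k$, we obtain $\|Y^l-Y^k\|_\infty\le{\rm const}\cdot k^{-1/p^2}$. Therefore $Y^k$ converges in $S^\infty$ to some $Y$. Since $\eps(m^k/C)^p\le Y^{k+1}-Y^k$, we also have $\|m^k\|_\infty\to0$.

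Next let $L^k$ be the martingale part of $Y^k$, and let $X=Y^l-Y^k$. By \eqref{energy}, the expected total variation of $V^X$ is at most $4C$. It\^o's formula for $X^2$ gives
$$
E\la L^l-L^k\ra_T\le\|X\|_\infty^2+8C\|X\|_\infty .
$$
So $L^k$ converges in $L^2$ to a square integrable martingale $L=Z\cdot M+N$. Put $\delta_k=E\la L-L^k\ra_T$. By \eqref{lip} at the pair $(Y^k,L^k)$, the Cauchy--Schwarz inequality and \eqref{energy},
$$
E\int_0^T|dF(Y,L)-dF(Y^k)|\le\rho\|Y-Y^k\|_\infty+\kappa\big(\sqrt{\Psi\delta_k}+\delta_k\big)\to0 .
$$
Finally, the nonnegative variables $\xi-Y^k_T$ and $D_T(Y^k)$ tend to $0$ in $L^1$, because their expectations add up to $Em^k_0$. We may thus pass to the limit in \eqref{dyn}, written for $Y^k$, and get
$$
Y_t=\xi+F_{t,T}(Y,L)-L_{t,T}.
$$
This is \eqref{bsde}. The first bound in \eqref{energy}, applied to $Y$, shows that $Z\in H^2$ and $N\in{\rm BMO}$.
\end{proof}

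\section{Comparison and uniqueness}

\begin{theorem}
Let $\xi\in L^\infty$ and let $f,g$ satisfy A1), A2). Let $Y$ be a bounded solution of \eqref{bsde}. Let $\tilde Y$ be a bounded solution of the same equation with data $\tilde f\ge f$, $\tilde g\ge g$ and $\tilde\xi\ge\xi$. Then $Y\le\tilde Y$.
\end{theorem}

\begin{proof}
Let $(\tilde Y,\tilde Z,\tilde N)$ be the second solution. Relative to the data $(f,g,\xi)$, we have $\tilde Y_T\ge\xi$ and
$$
dD(\tilde Y)=(f-\tilde f)(t,\tilde Y,\sigma^*\tilde Z)\,dK+(g-\tilde g)\,d\la\tilde N\ra\le0 .
$$
So $\tilde Y$ is a supersolution, while $Y$ is a subsolution. Choose $b$ in Section 3 large enough to bound both processes, and apply Lemma 4.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem 1, equation \eqref{bsde} has at most one solution with bounded $Y$.
\end{corollary}

\begin{proof}
By Theorem 2, two such solutions have the same component $Y$. Its martingale part determines $Z$ and $N$.
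\end{proof}

Proposition 1 and this corollary together prove {\bf Theorem 1}.

\begin{remark}
Each step of the iteration needs only one conditional expectation process and its martingale part. However, $p$ is very large and $\eps$ is very small, so the scheme is not proposed as a numerical method.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} G. Barles and F. Murat, Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions, \emph{Arch. Rational Mech. Anal.} 133 (1995), 77--101.

\bibitem{BCE} P. Barrieu, N. Cazanave and N. El Karoui, Closedness results for BMO semi-martingales and application to quadratic BSDEs, \emph{C. R. Acad. Sci. Paris, Ser. I} 346 (2008), 881--886.

\bibitem{BE} P. Barrieu and N. El Karoui, Monotone stability of quadratic semimartingales with applications to unbounded general quadratic BSDEs, \emph{Ann. Probab.} 41 (2013), 1831--1863.

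\bibitem{BF} A. Bensoussan and J. Frehse, Smooth solutions of systems of quasilinear parabolic equations, \emph{ESAIM Control Optim. Calc. Var.} 8 (2002), 169--193.

\bibitem{BrE} P. Briand and R. Elie, A simple constructive approach to quadratic BSDEs with or without delay, \emph{Stochastic Process. Appl.} 123 (2013), 2921--2939.

\bibitem{DHK} S. Drapeau, G. Heyne and M. Kupper, Minimal supersolutions of convex BSDEs, \emph{Ann. Probab.} 41 (2013), 3973--4001.

\bibitem{HIM} Y. Hu, P. Imkeller and M. M\"uller, Utility maximization in incomplete markets, \emph{Ann. Appl. Probab.} 15 (2005), 1691--1712.

\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.

\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.

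\bibitem{LS} J.-P. Lepeltier and J. San Mart\'{\i}n, Existence for BSDE with superlinear-quadratic coefficient, \emph{Stoch. Stoch. Rep.} 63 (1998), 227--240.

\bibitem{MS} M. Mania and M. Schweizer, Dynamic exponential utility indifference valuation, \emph{Ann. Appl. Probab.} 15 (2005), 2113--2143.

\bibitem{Mor} M.-A. Morlais, Quadratic BSDEs driven by a continuous martingale and applications to the utility maximization problem, \emph{Finance Stoch.} 13 (2009), 121--150.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

\bibitem{Sat} D. H. Sattinger, Monotone methods in nonlinear elliptic and parabolic boundary value problems, \emph{Indiana Univ. Math. J.} 21 (1972), 979--1000.

\bibitem{T} R. Tevzadze, Solvability of backward stochastic differential equations with quadratic growth, \emph{Stochastic Process. Appl.} 118 (2008), 503--515.

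\bibitem{Y} H. Yang, Lipschitz-quadratic regularization for quadratic semimartingale BSDEs, arXiv:1508.01693 (2015).

\end{thebibliography}

\end{document}
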